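\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amssymb, amsfonts, amsthm, amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\oF}{\overline{F}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\teta}{\widetilde{\eta}}
\newcommand{\eps}{\varepsilon}

\title{An integral test for the recurrence of random difference equations and
generalized Ornstein--Uhlenbeck processes, with an application to Biggins'
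martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When a perpetuity diverges, the Markov chain $R_n=M_nR_{n-1}+Q_n$ behind it is
null recurrent or transient. We find the exact boundary between the two cases for
$M>0$ with a finite moment of some negative order. The law of $Q\geq 0$ and the
dependence between $M$ and $Q$ are arbitrary. Let $\gamma(y)$ solve
$\E[M^{-\gamma};\log Q\leq y]=1$. If $\E\log M<0$, the chain is recurrent if, and
only if, $\int^\infty\exp(-\int^x\gamma(y)\dd y)\dd x=\infty$. If $\E\log M=0$ and
$\log M$ has a moment of order larger than two, it is recurrent if, and only if,
$\int^\infty\dd y/h'(y)=\infty$, where $h$ is an increasing solution of
$h''=\gamma^2h$. We prove the same test for generalized Ornstein--Uhlenbeck
processes driven by subordinators and determine the growth of the invariant
measure. Without negative moments of $M$ we locate the threshold for
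non-oscillating tails. If $\log M$ is centred with variance $\sigma^2$, it is
$\P\{\log Q>y\}\sim\sigma^2/y^2$. The test is then applied to the summability of
degenerate Biggins martingales.
\end{abstract}

\section{Introduction}

Consider independent copies $(M_k,Q_k)_{k\in\N}$ of a random vector $(M,Q)$ with
$M>0$, $Q\geq 0$ and $\P\{Q>0\}>0$. Put $\Pi_0:=1$ and $\Pi_n:=M_1\cdots M_n$. The
{\it random difference equation}
\begin{equation}\label{rde}
R_n=M_nR_{n-1}+Q_n,\quad n\in\N,
\end{equation}
defines a Markov chain on $[0,\infty)$. If $R_0=0$, then $R_n$ is distributed as
the $n$th partial sum of the {\it perpetuity} $\sum_{k\geq 1}\Pi_{k-1}Q_k$. The
chain is called {\it recurrent} if $\liminf_{n\to\infty}R_n<\infty$ a.s.\ and
{\it transient} if $R_n\to\infty$ a.s. In continuous time the corresponding
objects are generalized Ornstein--Uhlenbeck processes and L\'evy-type perpetuities.

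The chain has a stationary distribution precisely when the perpetuity converges,
and this side of the theory is complete. Convergence was characterized by Goldie
and Maller \cite{GM} and by Erickson and Maller \cite{EM}. Power moments were
characterized by Alsmeyer, Iksanov and R\"osler \cite{AIR} and by Iksanov and
Mallein \cite{IM}. Through the spinal decomposition of Lyons \cite{Lyons} these
criteria give the final forms of Biggins' martingale convergence theorem
\cite{AI09,IM}.

The present article deals with the other side: when the perpetuity diverges, is
the chain recurrent? A systematic study of this question goes back to Kellerer
\cite{Kellerer}. To describe what is known, write
\[\oF(y):=\P\{\log Q>y\}.\]
For a constant multiplier $M=e^{-\mu}<1$, Zerner \cite{Zerner} proved that
recurrence is equivalent to
\begin{equation}\label{zerner}
\sum_{n\geq 1}\prod_{k=1}^n\big(1-\oF(y+k\mu)\big)=\infty\quad\text{for large }y.
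\end{equation}
The analogous test for Ornstein--Uhlenbeck processes with a deterministic drift is
due to Shiga \cite{Shiga}. Zerner also obtained \eqref{zerner} for random and
matrix-valued multipliers, under light-tail assumptions on their logarithms and a
regularity assumption on $\oF$. In the {\it contractive case}
$\E\log M=-\mu\in(-\infty,0)$, Alsmeyer, Buraczewski and Iksanov \cite{ABI} proved
recurrence when $\limsup y\oF(y)<\mu$ and transience when $\liminf y\oF(y)>\mu$.
In the {\it critical case} $\E\log M=0$, Babillot, Bougerol and Elie \cite{BBE}
proved recurrence when $\log M$ and $\log^+Q$ have moments of order $2+\eps$.
Alsmeyer and Iksanov \cite{AI23} gave sufficient conditions for recurrence and for
transience under Spitzer's condition. The invariant measure in the critical case
has been studied under moment assumptions on $Q$, see \cite{BBE,BB,Bur} and, for
matrices, \cite{GMX}. We are not aware of a necessary and sufficient condition
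which covers all laws of $Q$ for any non-constant $M$.

Theorem \ref{main} provides such a condition in both the contractive and the
critical case, and gives the order of growth of the invariant measure. It
restricts only the marginal law of $M$. Theorem \ref{levy} is its continuous-time
version. The test involves the whole law of $M$, and Corollary \ref{whole} shows
that this is unavoidable. In particular, \eqref{zerner} does not extend to random
multipliers and general $Q$. Theorem \ref{threshold} treats multipliers with no
negative moments. Finally, Theorem \ref{biggins} decides when a Biggins martingale
tends to zero fast enough to be summable.

Two matters are left open. Without a negative moment of $M$ we do not treat tails
which sit at the threshold or oscillate across it, and for heavy-tailed $\log M$
we assume independence. For signed $M$ and $Q$ our recurrence statements remain
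valid, by comparison with the chain generated by $(|M|,|Q|)$, but we make no claim
about transience.

\section{Divergent perpetuities and a killed random walk}\label{sec:killed}

Put $\xi:=\log M$ and $x^\pm:=\max(\pm x,0)$. The letters $C$ and $c$ denote
positive constants which may change from line to line, and $f\asymp g$ means that
$f/g$ is bounded away from $0$ and $\infty$ near $+\infty$. If $M\geq 1$ a.s., the
chain is transient, so we assume from now on that $\P\{M<1\}>0$.

Let $\eta\in[-\infty,\infty)$ be a random variable, defined jointly with $\xi$,
such that
\[V(y):=\P\{\eta>y\}>0\quad\text{for all }y\in\R,\]
and let $(\xi_k,\eta_k)$ be independent copies of $(\xi,\eta)$. The {\it killed
walk} $(\chi_n)$ evolves as follows. If it is at $z$ before step $k$, it dies when
$\eta_k>z$ and moves to $z-\xi_k$ otherwise. Functions of $\chi_n$ are set to $0$
after death. The transition kernel and the Green measure are
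\[Kf(z):=\E[f(z-\xi);\eta\leq z],\qquad G(x,\cdot):=\sum_{n\geq 0}K^n(x,\cdot).\]
The mean lifetime
\[u(x):=G(x,\R)=\sum_{n\geq 0}\P\{\log\Pi_{k-1}+\eta_k\leq x\text{ for all }k\leq n\}\]
is the mean first passage time above $x$ of a perturbed random walk. It is
nondecreasing in $x$. Each visit to $(-\infty,y]$ is fatal with probability at
least $V(y)$, whence
\begin{equation}\label{low}
G(x,(-\infty,y])\leq\P\big\{\sup\nolimits_{n\geq 0}\log\Pi_n\geq x-y\big\}/V(y).
\end{equation}

Throughout, $\mathcal{E}$ is a standard exponential variable independent of
everything else. The dichotomy in the next lemma is known \cite{Kellerer,AI23}. We
include a proof because we need it in terms of $u$.

\begin{lemma}\label{dich}
Let $\eta=\log(Q/\mathcal{E})$. Either $u$ is finite everywhere and the chain is
transient for every $R_0$, or $u\equiv\infty$ and the chain is recurrent for every
$R_0$. Also, every invariant Radon measure $\nu$ satisfies $\nu([0,x])\leq Cx^C$
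for $x\geq 1$.
\end{lemma}

\begin{proof}
Let $R_0=0$ and $N(x):=\sum_n\P\{R_n\leq x\}$. Since
$\P\{\eta\leq z|M,Q\}=\exp(-Qe^{-z})$, we have $u(y)=\sum_n\E\exp(-e^{-y}R_n)$.
Choose $a<1$ and $b$ with $\P\{M\leq a,Q\leq b\}>0$ and put $x_0:=1+b/(1-a)$. For
$x\geq 1$ the chain moves from any point of $[0,x]$ into $[0,x_0]$ in
$\lceil\log x/\log(1/a)\rceil$ steps with probability at least $cx^{-C}$. This
gives the bound on $\nu$, and also $N(x)\leq Cx^CN(x_0)$. So if $N(x_0)<\infty$,
then $u$ and $N$ are finite everywhere and $R_n\to\infty$ a.s.

If $N(x_0)=\infty$, then $u\equiv\infty$. By monotonicity in the starting point,
\[\P\{R_m\leq x_0,R_{m+n}\leq x_0\}\leq\P\{R_m\leq x_0\}\P\{R_n\leq x_0\},\]
and the Kochen--Stone lemma yields $\P\{\liminf R_n<\infty\}\geq 1/2$.

Two solutions of \eqref{rde}, started at any times from any points, are eventually
positive. From then on their ratio stays bounded, because an inequality
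$R_n\leq CR^*_n$ with $C\geq 1$ is preserved by \eqref{rde}. Thus, up to a null
set, $\{\liminf R_n<\infty\}$ is a tail event which does not depend on $R_0$.
\end{proof}

In continuous time, let $(X,Z)$ be a two-dimensional L\'evy process in which $Z$
is a nonzero subordinator. The {\it generalized Ornstein--Uhlenbeck process} is
\begin{equation}\label{gou}
R_t:=e^{-X_t}\Big(R_0+\int_{(0,t]}e^{X_s}\dd Z_s\Big),\quad t\geq 0.
\end{equation}
For $R_0=0$, time reversal shows that $R_t$ has the law of
$\int_{(0,t]}e^{-X_{s-}}\dd Z_s$, the truncated L\'evy-type perpetuity of
\cite{IM}. The skeleton $(R_n)$ solves \eqref{rde} with
\begin{equation}\label{skel}
M=e^{-X_1},\qquad Q=\int_{(0,1]}e^{X_s-X_1}\dd Z_s.
\end{equation}
The process is recurrent or transient together with its skeleton. Indeed, given
$x$, there is $x'$ such that the process started in $[0,x]$ stays in $[0,x']$ for
a unit of time with probability at least $1/2$. By the conditional Borel--Cantelli
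lemma, if the process visits $[0,x)$ at arbitrarily large times, then the skeleton
a.s.\ visits $[0,x']$ infinitely often.

\section{An integral test for recurrence}

\subsection{Main results}

We assume that
\begin{equation}\label{cramer}
\E M^{-\delta}<\infty\quad\text{for some }\delta\in(0,1]
\end{equation}
and that one of the following conditions holds:
\begin{itemize}
\item[(C)] $\mu:=-\E\log M>0$;
\item[(K)] $\E\log M=0$, $\sigma^2:=\E\log^2M>0$ and $\E|\log M|^p<\infty$ for
some $p>2$.
\end{itemize}
Set
\begin{equation}\label{gamma}
\gamma(y):=\max\big\{\lambda\in[0,\delta]:\E[M^{-\lambda};\log Q\leq y]\leq 1\big\}.
\end{equation}
The expectation is convex in $\lambda$. For $\lambda>0$ it increases to
$\E M^{-\lambda}>1$ as $y\to\infty$. Hence $\gamma$ is nonincreasing, tends to $0$,
and satisfies $\E[M^{-\gamma(y)};\log Q\leq y]=1$ as soon as $\gamma(y)<\delta$.
Define a function $h$ and a number $I\in(0,\infty]$ by
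\begin{align}
&h'=\gamma h,\quad h(0)=1, &&I:=\int_0^\infty\frac{\dd y}{h(y)}
&&\text{in case (C)},\label{hC}\\
&h''=\gamma^2h,\quad h(0)=h'(0)=1, &&I:=\int_0^\infty\frac{\dd y}{h'(y)}
&&\text{in case (K)}.\label{hK}
\end{align}
The differential equations are understood in integrated form.

\begin{theorem}\label{main}
Assume \eqref{cramer} and either {\rm (C)} or {\rm (K)}.
\begin{enumerate}
\item[(i)] The chain \eqref{rde} is recurrent if $I=\infty$ and transient if
$I<\infty$.
\item[(ii)] Every nonzero invariant Radon measure $\nu$ on $[0,\infty)$ satisfies
$\nu([0,e^y])\asymp h(y)$.
\end{enumerate}
\end{theorem}

In continuous time the test is read off the joint Laplace exponent of $(X,Z)$.

\begin{theorem}\label{levy}
Assume that $M=e^{-X_1}$ satisfies \eqref{cramer} and either {\rm (C)} or
{\rm (K)}. Define $h$ and $I$ by \eqref{hC} or \eqref{hK} with
\[\gamma(y):=\max\big\{\lambda\in[0,\delta]:\E\exp(\lambda X_1-e^{-y}Z_1)\leq 1\big\}.\]
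Then both assertions of Theorem \ref{main} hold for the process \eqref{gou}.
\end{theorem}

For $M=e^{-\mu}$ we have $\gamma=-\mu^{-1}\log(1-\oF)$ near infinity, and
$I=\infty$ becomes \eqref{zerner}. For $X_t=\mu t$ we have
$\gamma(y)=\varphi(e^{-y})/\mu$, where $\varphi$ is the Laplace exponent of $Z$,
and we recover Shiga's test for subordinators.

The case $\E\log M=0$ with no further moment of $\log^+M$ is also decided by
Theorem \ref{main}, although less explicitly. Let $\tau$ be the first strict
descending ladder epoch of $(\log\Pi_n)$. Between ladder epochs the chain does not
fall below its value at the last one, so it is recurrent together with the chain
observed at these epochs, as noted in \cite{AI23}. The multiplier $\Pi_\tau$ of
the latter satisfies (C). It also satisfies \eqref{cramer}: by duality,
$\E\Pi_\tau^{-\delta}\leq\E M^{-\delta}\int e^{-\delta z}U(\dd z)<\infty$, where
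$U$ is the renewal measure of the weak ascending ladder heights.

\begin{corollary}\label{explicit}
Assume \eqref{cramer} and {\rm (K)}.
\begin{enumerate}
\item[(i)] If $\oF(y)=by^{-2}$ for large $y$, where $b>0$, then $h(y)\asymp y^\theta$
with $\theta=\frac12+(\frac14+2b/\sigma^2)^{1/2}$, and the chain is recurrent if,
and only if, $b\leq\sigma^2$.
\item[(ii)] If $\oF(y)=\sigma^2y^{-2}(1+b/\log y)$ for large $y$, then the chain is
recurrent if, and only if, $b\leq 3/2$.
\item[(iii)] $h(y)\asymp y$ if, and only if, $\E(\log^+Q)^2<\infty$.
\end{enumerate}
\end{corollary}

By part (iii), the logarithmic growth of $\nu([0,t])$ found in \cite{BB,Bur} holds
exactly when $\E(\log^+Q)^2<\infty$. The next corollary shows that no test based
on finitely many moments of $\log M$ can be correct for all $Q$.

\begin{corollary}\label{whole}
Let $M$ and $\widehat M$ satisfy \eqref{cramer} and {\rm (C)} and have different
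laws. Then there is $Q$, independent of them, such that exactly one of the chains
generated by $(M,Q)$ and $(\widehat M,Q)$ is recurrent.
\end{corollary}

\subsection{Auxiliary results}\label{sec:aux}

Both theorems, and the application in Section \ref{sec:brw}, follow from one
statement about the killed walk. It allows $\gamma$ to be computed from a
perturbation $\teta$ of the killing variable.

\begin{proposition}\label{key}
Assume \eqref{cramer} and either {\rm (C)} or {\rm (K)}. Let $(\xi,\eta,\teta)$ be
a random vector with $\eta$ as in Section \ref{sec:killed} and
$\teta\in[-\infty,\infty)$, and put $\zeta:=|\eta^+-\teta^+|$. Suppose that
$\E\zeta e^{a\xi^-}<\infty$ for some $a>0$ in case {\rm (C)}, and that
$\E\zeta^p<\infty$ for some $p>2$ in case {\rm (K)}. Define $\gamma$, $h$ and $I$
with $\teta$ in place of $\log Q$.
\begin{enumerate}
\item[(i)] The function $u$ is finite everywhere if, and only if, $I<\infty$.
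\item[(ii)] Let $w:\R\to(0,\infty)$ be nondecreasing with $Kw\leq w$. Then
$w(y+1)/w(y)\to 1$ and $w(y)=O(h(y))$ as $y\to\infty$. If $Kw=w$, then $w\asymp h$.
\end{enumerate}
\end{proposition}

The idea is that $h$ is nearly harmonic for $K$. Building such a function from a
local root of Cram\'er's equation is a form of the Liouville--Green approximation;
see \cite{DKW} for its use with asymptotically homogeneous Markov chains. Here
$\gamma$ has no smoothness and no known rate of decay. We use its monotonicity
instead, and bound every error by an increment of a monotone function.

Until the end of Section \ref{sec:key} the assumptions of Proposition \ref{key}
are in force, and $\tV$ and $\tK$ denote $V$ and $K$ with $\teta$ in place of
$\eta$. In case (K) we use the same $p\in(2,3]$ for $\xi$ and $\zeta$.

\begin{lemma}\label{asym}
As $y\to\infty$, we have $\tV=(\mu+o(1))\gamma$ in case {\rm (C)}, and
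$\gamma^2=2\sigma^{-2}\tV+O(\tV^{3/2-1/p})$ in case {\rm (K)}.
\end{lemma}

\begin{proof}
For large $y$ we have $\tV(y)=\E[e^{-\gamma(y)\xi}-1;\teta\leq y]$. Case (C)
follows by dominated convergence. In case (K), Taylor's formula, $\E\xi=0$ and
H\"older's inequality give
\begin{align*}
\tV-\tfrac12\sigma^2\gamma^2
&=\gamma\E[\xi;\teta>y]-\tfrac12\gamma^2\E[\xi^2;\teta>y]+O(\gamma^p)\\
&=O\big(\gamma\tV^{1-1/p}+\gamma^2\tV^{1-2/p}+\gamma^p\big)
=O\big((\tV+\gamma^2)^{3/2-1/p}\big).
\end{align*}
Since $3/2-1/p>1$, this implies first $\gamma^2=O(\tV)$ and then the claim.
\end{proof}

It is convenient to modify $\gamma$ on a half-line. Fix $\gamma_0\in(0,\delta/2]$
so small that $(\zeta+2)e^{\gamma_0\xi^-}$ is integrable in case (C) and has a
moment of order larger than $2$ in case (K). Fix $y_0\in\N$ such that on
$[y_0,\infty)$ we have $\gamma\leq\gamma_0$ and, in case (K),
$\tV\leq\sigma^2\gamma^2$. Redefine $\gamma:=\gamma_0$ on $(-\infty,y_0)$, and let
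$h$ be the solution on $\R$ of the differential equation in \eqref{hC} or
\eqref{hK} which equals $e^{\gamma_0y}$ for $y\leq y_0$. The equations are linear
and preserve positivity of the initial data. Hence $h$, and $h'$ in case (K),
change on $[0,\infty)$ only by factors bounded away from $0$ and $\infty$. Put
\[r:=h'/h,\qquad \ell:=1\ \text{in case (C)},\qquad \ell:=1/r\ \text{in case (K)}.\]
Then $I<\infty$ is equivalent to $\int^\infty(\ell/h)\,\dd y<\infty$ in both cases.

\begin{lemma}\label{shape}
In both cases $r$ is nonincreasing and $\gamma\leq r\leq\gamma_0$, while
$\ell\geq 1$ and $0\leq\ell'\leq 1$. In case {\rm (K)}, $h$ is convex and
unbounded, $\tV\leq Cr^2$, and, for each $a\in(0,1]$,
\begin{equation}\label{gap}
r(z)-\gamma(z)\leq 2\log\frac{\ell(z+1)}{\ell(z)},\qquad
\big(r(z)-\gamma(z)\big)r(z)^a\leq C_a\big(r(z)^a-r(z+1)^a\big).
\end{equation}
\end{lemma}

\begin{proof}
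In case (C) we have $r=\gamma$. In case (K) we have $h,h'>0$ and
$r'=\gamma^2-r^2$. Suppose that $r(z)<\gamma(z)$, and let $z_1$ be the last point
before $z$ at which $r$ takes the value $\gamma(z)$. On $(z_1,z)$ we have
$r<\gamma(z)\leq\gamma$, so that $r$ increases there, a contradiction. Thus
$r\geq\gamma$, $r$ is nonincreasing and $\ell'=1-\gamma^2/r^2\in[0,1]$. Also,
$\tV\leq C\gamma^2\leq Cr^2$.

Further, $(\log\ell)'=(r^2-\gamma^2)/r\geq r-\gamma$. By monotonicity,
$\log(\ell(z+1)/\ell(z))\geq r(z+1)-\gamma(z)$. Since $r\leq 1$, the same logarithm
is at least $r(z)-r(z+1)$. Adding these bounds gives the first inequality in
\eqref{gap}. The second follows from the first, because $\ell(z+1)\leq 2\ell(z)$.
\end{proof}

In particular, $h(z+t)\leq e^{\gamma_0t^+}h(z)$. Define $\beta:=\beta_1+\beta_2$,
where
\[\beta_1(z):=\frac{|\tK h(z)-h(z)|}{h(z)},\qquad
\beta_2(z):=\E\big[e^{\gamma_0\xi^-};\eta\wedge\teta\leq z<\eta\vee\teta\big].\]
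These functions are bounded on $\R$, and
\begin{equation}\label{pert}
|Kf-\tK f|\leq h\beta_2\quad\text{whenever }0\leq f\leq h,\qquad |Kh-h|\leq h\beta.
\end{equation}
Let $I_k:=(k,k+1]$ and $\|f\|:=\sum_{k\geq y_0}\sup_{I_k}|f|$.

\begin{lemma}\label{error}
We have $\|\ell\beta\|<\infty$.
\end{lemma}

\begin{proof}
We shall use the following observation repeatedly. If $F$ is monotone on an
interval $J$ and its values there lie in an interval of length $L$, then, for
$a\leq b$,
\begin{equation}\label{window}
\big\|\big(F(\cdot+b)-F(\cdot+a)\big)\1_{\{[\cdot+a,\cdot+b]\subset J\}}\big\|
\leq(b-a+2)L.
\end{equation}
Indeed, for any choice of $z_k\in I_k$, no point belongs to more than $b-a+2$ of
the intervals $[z_k+a,z_k+b]$.

{\it The term $\beta_2$.} For $z\geq 0$, the event in the definition of
$\beta_2(z)$ forces $z$ to lie between $\eta^+$ and $\teta^+$. Therefore
\[\|\ell\beta_2\|\leq\E\big[(\zeta+2)e^{\gamma_0\xi^-}\ell(\teta^++\zeta)\big].\]
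This is finite in case (C). In case (K) we have
$\ell(\teta^++\zeta)\leq\ell(\teta^+)+\zeta$. As $\ell$ is continuous and
nondecreasing, $\tV\leq C\ell^{-2}$ entails $\P\{\ell(\teta^+)>t\}\leq Ct^{-2}$.
Thus $\ell(\teta^++\zeta)$ has all moments of order less than $2$, and H\"older's
inequality applies.

{\it The term $\beta_1$ in case} (C). In both cases, the definition of $\gamma$
gives
\begin{equation}\label{b1}
\beta_1(z)=\Big|\E\Big[\frac{h(z-\xi)}{h(z)}-e^{-\gamma(z)\xi};\teta\leq z\Big]\Big|,
\quad z\geq y_0.
\end{equation}
Since $r$ is monotone, $h(z+t)/h(z)$ lies between $e^{r(z)t}$ and $e^{r(z+t)t}$.
By \eqref{window} with $F=e^{rt}$,
\begin{equation}\label{first}
\Big\|\frac{h(\cdot+t)}{h}-e^{rt}\Big\|\leq(|t|+2)e^{\gamma_0t^+},\quad t\in\R.
\end{equation}
In case (C), where $r=\gamma$, this yields
$\|\beta_1\|\leq\E(|\xi|+2)e^{\gamma_0\xi^-}<\infty$.

{\it The term $\beta_1$ in case} (K). Put
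\[\Delta_t(z):=\frac{h(z+t)}{h(z)}-e^{\gamma(z)t}-\big(r(z)-\gamma(z)\big)t.\]
By \eqref{b1} and $\E\xi=0$,
\[\ell(z)\beta_1(z)\leq\ell(z)\big(r(z)-\gamma(z)\big)\E[|\xi|;\teta>z]
+\ell(z)\E|\Delta_{-\xi}(z)|.\]
H\"older's inequality gives $\E[|\xi|;\teta>z]\leq Cr(z)^{2-2/p}$. So the first
term is at most $C(r-\gamma)r^{1-2/p}$, which has finite norm by \eqref{gap} and
\eqref{window}. For the second term it suffices to prove that, with $s:=|t|>0$,
\begin{equation}\label{second}
\|\ell\Delta_t\|\leq C(1+s)^2\log(2+s)\,e^{\gamma_0t^+}.
\end{equation}

On the set $\{\ell<2s\}$ we use
\[\ell|\Delta_t|\leq 2s\Big|\frac{h(\cdot+t)}{h}-e^{rt}\Big|
+4s^2e^{\gamma_0t^+}(r-\gamma).\]
The first summand is controlled by \eqref{first}. If $\ell(z)<2s$, then
$0\leq\log\ell\leq\log(2s+1)$ on $[z,z+1]$. Hence \eqref{gap} and \eqref{window}
give $\|(r-\gamma)\1_{\{\ell<2s\}}\|\leq 6\log(2s+1)$, which is enough.

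Now let $\ell(z)\geq 2s$. On $[z-s,z+s]$ we have $\ell\geq\ell(z)/2$, and so
$\gamma\leq r\leq 2r(z)\leq 1/s$. Set
$\omega(z):=(r+\gamma)(z-s)-(r+\gamma)(z+s)$. The function $v\mapsto\Delta_v(z)$
vanishes at $0$ together with its derivative. Its second derivative equals
\[\big(\gamma^2(z+v)-\gamma^2(z)\big)\frac{h(z+v)}{h(z)}
+\gamma^2(z)\Big(\frac{h(z+v)}{h(z)}-e^{\gamma(z)v}\Big).\]
For $|v|\leq s$ this is at most $Cr\omega+Cr^2s(\omega+r-\gamma)$ in modulus, all
functions being evaluated at $z$. Consequently,
\[\ell|\Delta_t|\leq Cs^2\big(\omega+sr(r-\gamma)\big)\quad\text{on }\{\ell\geq 2s\}.\]
On $J=\{\ell\geq s\}$ we have $\gamma\leq r\leq\min(1,1/s)$. Thus \eqref{window}
gives $\|\omega\1_{\{\ell\geq 2s\}}\|\leq 8$ and, together with \eqref{gap},
$\|r(r-\gamma)\1_{\{\ell\geq 2s\}}\|\leq C/s$. This proves \eqref{second}.
\end{proof}

\begin{lemma}\label{green}
There are $m\in\N$ and $C$ such that
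\begin{equation}\label{upper}
G(x,I_k)\leq Ch(x)\ell(k)/h(k),\quad x\geq 0,\ k\geq m.
\end{equation}
Moreover, $D(x):=\int h(z)\beta(z)G(x,\dd z)=o(h(x))$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Let $G_N:=\sum_{n<N}K^n$ and $g_k:=G_N(x,I_k)h(k)/\ell(k)$. We claim that, for
large $k$ and uniformly in $N$ and $x$,
\begin{equation}\label{gronwall}
g_k\leq C\Big(h(x)+\int_{(-\infty,k+1]}h(z)\beta(z)G_N(x,\dd z)\Big).
\end{equation}
By \eqref{pert}, the function $f_y:=h\wedge h(y)$ satisfies
\begin{equation}\label{kink}
f_y-Kf_y\geq\big(K(h-h(y))^+-h\beta\big)\1_{(-\infty,y]}.
\end{equation}

In case (C), let $\tau$ be the entrance time of the killed walk into $I_k$.
Optional stopping of $f_k(\chi_n)$ at $\tau\wedge N$ shows that
$h(k)\P_x\{\tau<N\}$ is at most the bracket in \eqref{gronwall}. From time $\tau$
on, the mean number of visits to $I_k$ is at most
$\sum_n\P\{|\log\Pi_n|\leq 1\}<\infty$. This gives \eqref{gronwall}.

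In case (K), choose $\rho$ with $1/\rho\in\N$ and $\P\{\xi\leq-2\rho\}>0$. For
large $y$ and $z\in(y-\rho,y]$, convexity of $h$ yields
\[K(h-h(y))^+(z)\geq\rho h'(y)\P\{\xi\leq-2\rho,\eta\leq z\}\geq ch'(y).\]
Integrate \eqref{kink} against $G_N(x,\cdot)$. The left-hand side becomes
$f_y(x)-K^Nf_y(x)\leq h(x)$. Summing over $y=k+\rho,k+2\rho,\ldots,k+1$ and using
$h'(y)\geq h(k)/\ell(k)$, we obtain \eqref{gronwall}.

The integral of $h\beta$ over $I_j$ is at most $Cg_j\sup_{I_j}\ell\beta$. By
\eqref{low}, its integral over $(-\infty,m]$ is at most a constant $C_m$. In view
of Lemma \ref{error} we can fix $m$ so large that \eqref{gronwall} implies
\[g_k\leq C(h(x)+C_m)+\tfrac12\max_{m\leq j\leq k}g_j,\quad k\geq m.\]
The $g_j$ are finite and $h(x)\geq 1$, so $g_k\leq Ch(x)$. Letting $N\to\infty$
gives \eqref{upper}.

For every $k\geq m$ we now have
\[D(x)\leq C_kG(x,(-\infty,k])+Ch(x)\sum_{j\geq k}\sup_{I_j}\ell\beta.\]
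By \eqref{low}, the first term tends to $0$ as $x\to\infty$ in case (C). It stays
bounded in case (K), where $h(x)\to\infty$. As $k$ is arbitrary, $D(x)=o(h(x))$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{sec:key}

Fix $x\geq m+1$ such that $D(x)\leq h(x)/2$, and write $G(\dd z)$ for
$G(x,\dd z)$. Constants may depend on $x$.

\begin{proof}[Proof of part (i)]
If $I<\infty$, then $u$ is finite everywhere by \eqref{low}, \eqref{upper} and
monotonicity.

Conversely, suppose that $u(x)<\infty$. Then $f(x)=\int(f-Kf)\dd G$ for every
bounded $f$. If in addition $0\leq f\leq h$ and $f(x)=h(x)$, then \eqref{pert}
gives
\begin{equation}\label{flux}
\frac{h(x)}2\leq\int\big(f-\tK f-h\beta_1\big)\dd G.
\end{equation}

In case (C), take $f=h\1_{(-\infty,y]}$ with $y\geq x$. The integrand in
\eqref{flux} is at most $\E[h(z-\xi);z\leq y<z-\xi]$. Dividing by $h(y)$ and
integrating over $y$, we obtain
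\[\frac{h(x)}2\int_x^\infty\frac{\dd y}{h(y)}
\leq u(x)\,\E\xi^-e^{\gamma_0\xi^-}<\infty.\]

In case (K), take $f=h\wedge h(y)$ with $y\geq x$. Considering $z\leq y$ and $z>y$
separately, we see that the integrand in \eqref{flux} is at most
$B(y,z)+h(y)\tV(z)\1_{\{z>y\}}$, where
\[B(y,z):=\E\big[|h(z-\xi)-h(y)|;\ y\text{ lies between }z\text{ and }z-\xi\big].\]
The function $h'=rh$ is nondecreasing, and $h'(y+t)\leq e^{\gamma_0t}h'(y)$ for
$t\geq 0$. Therefore
\begin{equation}\label{B}
\int_\R\frac{B(y,z)}{h'(y)}\dd y\leq\E\xi^2e^{\gamma_0\xi^-},\quad z\in\R.
\end{equation}
Recall that $\tV\leq Cr^2$. By \eqref{upper},
$\int_{I_k}r^2\dd G\leq Cr(k)/h(k)\leq C\int_{I_k}h'h^{-2}\dd z$ for $k\geq m$.
Hence, for $L>1$,
\[h(y)\int_{\{h>Lh(y)\}}\tV\,\dd G\leq C/L.\]
Fix $L$ for which this bound is less than $h(x)/4$. Then, for all $y\geq x$,
\[\frac{h(x)}4\leq\int\Big(B(y,z)+Ch(y)r^2(z)\1_{\{h(y)<h(z)\leq Lh(y)\}}\Big)G(\dd z).\]
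Divide by $h'(y)$ and integrate over $y$. For $y<z$ we have
$h(y)r^2(z)/h'(y)\leq r(y)$, and the integral of $r=(\log h)'$ over
$\{y:h(y)<h(z)\leq Lh(y)\}$ is at most $\log L$. Together with \eqref{B} this
gives $\int_x^\infty\dd y/h'(y)\leq Cu(x)<\infty$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Let $\tau=\tau_y$ be the entrance time of the killed walk into $(y,\infty)$, and
put $\pi(z,y):=\P_z\{\tau_y<\infty\}$. The functions $h$, $w$, $Kh$ and $Kw$ are
bounded on $(-\infty,y]$, where the walk spends a time of finite mean. Optional
stopping therefore gives
\begin{equation}\label{stop}
|\E_xh(\chi_\tau)-h(x)|\leq D(x)\leq h(x)/2,\qquad \E_zw(\chi_\tau)\leq w(z),
\end{equation}
with equality in the last relation if $Kw=w$. In particular,
$\pi(y,y+1)w(y+1)\leq w(y)$. The walk $(\log\Pi_n)$ falls below $-1$ in finite
time, so $\pi(y,y+1)\to 1$. Hence $w(y+1)/w(y)\to 1$.

For $y>x$ and $L>0$ put $y_L:=y+L\ell(y)$, and note that $h(y_L)\leq e^Lh(y)$. By
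$\E e^{2\gamma_0\xi^-}<\infty$, \eqref{low} and \eqref{upper},
\begin{align*}
\E_x[h(\chi_\tau);\chi_\tau>y_L]
&\leq\int_{(-\infty,y]}h(z)\E\big[e^{\gamma_0\xi^-};\xi^->y_L-z\big]G(\dd z)\\
&\leq C\int_{(-\infty,y]}h(z)e^{-\gamma_0(y_L-z)}G(\dd z)
\leq C\ell(y)e^{-\gamma_0L\ell(y)}\leq C/L.
\end{align*}
Now \eqref{stop} yields $h(y)\pi(x,y)\leq 3h(x)/2$ and
$e^Lh(y)\pi(x,y)\geq h(x)/2-C/L$. Thus $\pi(x,y)\asymp 1/h(y)$, and
$w(y)\leq w(x)/\pi(x,y)\leq Ch(y)$.

If $Kw=w$, the bounds just obtained give $w(x)\leq\pi(x,y)w(y_L)+C/L$. For a large
fixed $L$ it follows that $w(y_L)\geq ch(y)\geq ce^{-L}h(y_L)$. Since $y_L$ runs
through a half-line, $w\asymp h$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{key} with $\eta=\log(Q/\mathcal{E})$ and $\teta=\log Q$,
for which $\zeta\leq|\log\mathcal{E}|$. Part (i) follows from Lemma \ref{dich}. By
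the same lemma, $w(y):=\int\exp(-e^{-y}x)\nu(\dd x)$ is finite. It is positive and
nondecreasing, and invariance of $\nu$ gives
\[w(y)=\E\big[\exp(-e^{-y}Q)w(y-\xi)\big]=Kw(y).\]
Thus $w\asymp h$, and $s\mapsto w(-\log s)$ varies slowly at $0$. Karamata's
Tauberian theorem \cite[Theorem 1.7.1]{BGT} yields $\nu([0,e^y])\sim w(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levy}]
Repeat the previous proof for the pair \eqref{skel}, with
$\eta=\log(Q/\mathcal{E})$ and $\teta=\log(Z_1/\mathcal{E})$. Then
$\E[M^{-\lambda};\teta\leq y]=\E\exp(\lambda X_1-e^{-y}Z_1)$ and
$\zeta\leq 2\sup_{s\leq 1}|X_s|$. It remains to check the moments of $\zeta$. In
case (K), $\E\zeta^p<\infty$ by \cite[Theorem 25.18]{Sato}. In case (C), write
$X=X^{(1)}-X^{(2)}$, where the compound Poisson subordinator $X^{(2)}$ collects
the jumps of $X$ below $-1$. The two processes are independent and
$\E X_1^{(2)}<\infty$. By \cite[Theorems 25.3 and 25.18]{Sato},
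$X^*:=\sup_{s\leq 1}|X_s^{(1)}|$ has a finite exponential moment. Since
$\xi^-\leq X^*$ and $\zeta\leq 2(X^*+X_1^{(2)})$, we get
$\E\zeta e^{a\xi^-}<\infty$ for small $a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
Suppose that $g,g'>0$ and $g''\geq 0$ on some half-line $[y_1,\infty)$, $y_1\geq 1$,
and that $q:=\gamma^2-g''/g$ satisfies $\int^\infty y|q(y)|\dd y<\infty$. We claim
that $h\asymp g$ and $h'\asymp g'$. By convexity, $h'/h$ and $g'/g$ are at least
$1/(y+C)$. Their difference $d$ satisfies $(dhg)'=qhg$, whence
\[|d(y)|\leq Cy^{-2}\Big(1+\int_{y_1}^yz^2|q(z)|\dd z\Big).\]
So $d$ is integrable and $d(y)=o(1/y)$, which proves the claim.

In view of Lemma \ref{asym} we may take $g(y)=y^\theta$ for (i),
$g(y)=y^2(\log y)^{2b/3}$ for (ii), and $g(y)=y$ when $\E(\log^+Q)^2<\infty$.
Conversely, if $h(y)\asymp y$, then $h'$ is bounded by convexity. Hence
$\int^\infty\gamma^2h\,\dd y<\infty$, and so $\int^\infty y\oF(y)\dd y<\infty$.
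\end{proof}

\begin{proof}[Proof of Corollary \ref{whole}]
The functions $\E M^{-\lambda}$ and $\E\widehat M^{-\lambda}$ are increasing on
$[0,\delta]$ and do not coincide on any interval. Exchanging $M$ and $\widehat M$
if necessary, we have $\E M^{-\lambda}>\E\widehat M^{-\lambda}$ for arbitrarily
small $\lambda\in(0,\delta)$. Choose such values $\lambda_k$ with
$\lambda_{k+1}\leq\lambda_k/2$. Set $y_1:=0$,
$y_{k+1}:=y_k+\lambda_k^{-1}\log(\lambda_k/\lambda_{k+1})$, and let $Q\geq 1$
satisfy
\[\P\{\log Q\leq y\}=1/\E M^{-\lambda_k},\quad y\in[y_k,y_{k+1}).\]
On the $k$th interval $\gamma=\lambda_k$, while $\widehat\gamma$ equals a constant
$\widehat\lambda_k>\lambda_k$. As $h(y_k)=\lambda_1/\lambda_k$, this interval
contributes $(1-\lambda_{k+1}/\lambda_k)/\lambda_1$ to $I$. Hence $I=\infty$. We
may take each $\lambda_{k+1}$ so small that
$(\widehat\lambda_k-\lambda_k)(y_{k+1}-y_k)\geq 1$. Then $\widehat h\geq e^{k-1}h$
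on the $k$th interval, and $\widehat I<\infty$.
\end{proof}

\section{Multipliers without negative moments}

\subsection{Main result}

We now drop \eqref{cramer}. If $\E\xi\in(0,\infty]$, the chain is transient by the
law of large numbers. If $\E|\xi|<\infty$ and $\mu=-\E\xi\geq 0$, set
\[\Psi(y):=\frac1y\Big(\mu+\E\frac{\xi^2}{y+|\xi|}\Big),\qquad
J:=\E\Big[\frac1{\Psi(\xi^-)};\xi<0\Big].\]
For the remaining case $\E\xi^-=\infty$, set
$A(y):=1+\E(\xi^+\wedge y)+y\oF(y)$ for $y\geq 0$.

\begin{theorem}\label{threshold}
Assume that $\E\xi\in(-\infty,0)$, or $\E\xi^2<\infty$, or $M$ and $Q$ are
independent.
\begin{enumerate}
\item[(i)] Let $\mu\in[0,\infty)$ and $J<\infty$. The chain is recurrent if
$\limsup_{y\to\infty}\oF(y)/\Psi(y)<1$ and transient if
$\liminf_{y\to\infty}\oF(y)/\Psi(y)>1$.
\item[(ii)] Let $\mu\in[0,\infty)$ and $J=\infty$. The chain is recurrent if
$\oF=O(\Psi)$. If $\liminf_{y\to\infty}\oF(y)/\Psi(y)>1$ and $\oF(y)=O(\oF(2y))$,
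then it is transient if, and only if, $\E[1/\oF(\xi^-)]<\infty$.
\item[(iii)] Let $\E\xi^-=\infty$ and $A(z)\leq CA(y)$ whenever $0\leq z\leq y$.
The chain is transient if, and only if, $\E[\xi^-/A(\xi^-)]<\infty$.
\end{enumerate}
\end{theorem}

If $\mu>0$, then $\Psi(y)\sim\mu/y$ and $J<\infty$, and part (i) is the result of
\cite{ABI}. If $\mu=0$ and $\sigma^2=\E\xi^2<\infty$, then again $J<\infty$ and
the critical tail is $\sigma^2/y^2$. In particular, $\E\log^2M<\infty$ and
$\E(\log^+Q)^2<\infty$ suffice for recurrence, whatever the dependence. If $\mu=0$,
$\E(\xi^-)^2<\infty$ and $\P\{\xi>y\}$ varies regularly with index
$-\alpha\in(-2,-1)$, the critical tail is
$\pi\alpha|\sin\pi\alpha|^{-1}\P\{\xi>y\}$. The growth condition in part (iii)
holds if $y\oF(y)$ is bounded or eventually nondecreasing. For bounded $Q$ the
integral in (iii) is that of Erickson \cite{Erickson}. With heavy-tailed $\xi$ the
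answer does depend on the joint law of $(M,Q)$, as was shown in \cite{AI23}.

One discrepancy with the literature should be pointed out. For independent $M$ and
$Q$ with $\mu=0$ and $\sigma^2<\infty$, the recurrence condition of \cite{AI23}
amounts to $\limsup y^2\oF(y)<\sigma^2/2$. The preprint version of \cite{AI23}
available to us also asserts transience when $\liminf y^2\oF(y)>\sigma^2/2$. This
is incompatible with Corollary \ref{explicit} and with Theorem \ref{threshold},
which are proved by different methods and both give $\sigma^2$. The constant
$\sigma^2/2$ arises if one neglects the discounting of $Q$ inside a ladder
excursion, an effect of the same order as the main term.

\subsection{Proof of Theorem \ref{threshold}}

We use Lyapunov functions, in the tradition of Lamperti \cite{Lamperti}, for a
chain in which the sum in \eqref{rde} is replaced by a maximum, as in
\cite{Zerner}. Given $\eps\in(0,1)$ and a choice of $\eta$, let $Y_0=x>0$ and
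\begin{equation}\label{Y}
Y_n:=\max\big(Y_{n-1}+\xi_n,\ (1-\eps)Y_{n-1},\ \eta_n\big).
\end{equation}
When $\mu\in[0,\infty)$, put $b(t):=|t|-\log(1+|t|)$ and
\[\Phi(y):=\int_y^\infty\frac{\Psi(z)}z\dd z=\frac\mu y+\E b(\xi/y).\]
The function $y\Psi(y)$ is nonincreasing and $y^2\Psi(y)$ is nondecreasing. Hence
the same is true with $\Phi$ in place of $\Psi$, and $\Psi/2\leq\Phi\leq\Psi$. We
write $t:=\xi/y$ and $H:=\max(1+t,1-\eps)$, so that $Y_1=\max(Hy,\eta)$ if
$Y_0=y$.

\begin{proof}[Proof of the recurrence assertions]
Here $\eta=\log(Q/\mathcal{E})$. For every $\eps\in(0,1)$ we have
\begin{equation}\label{soft}
V(y)=\E\big[1-\exp(-Qe^{-y})\big]\leq\oF((1-\eps)y)+e^{-\eps y}.
\end{equation}

{\it Part} (i). Take $a<1$ with $\limsup\oF/\Psi<a$, and $\eps$ with
$a<(1-\eps)^4$. For $t\geq-\eps$ we have $\log H\leq t-b(t)$. For $t<-\eps$ we have
$\log H\leq 0\leq t-b(t)+2|t|$. Also,
\[\E[\xi^-;\xi^->\eps y]\leq\eps y\Psi(\eps y)\,
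\E\Big[\frac1{\Psi(\xi^-)};\xi^->\eps y\Big]=o(y\Psi(y)).\]
Thus $\E\log H\leq-(1+o(1))\Phi(y)$. By \eqref{soft}, for large $y$,
\[\E_y\log\frac{Y_1}y\leq\E\log H+\int_{(1-\eps)y}^\infty\frac{V(z)}z\dd z
\leq\big(a(1-\eps)^{-4}-1+o(1)\big)\Phi(y)\leq 0.\]
So $\log Y_n$, stopped when $Y_n$ falls below a large level, is a supermartingale
bounded from below. Hence $\liminf Y_n<\infty$ a.s., and
$\sum_n\P\{Y_n\leq y\}=\infty$ for some $y$. Since
$Y_n\geq\max_{k\leq n}(\eta_k+\xi_{k+1}+\dots+\xi_n)$, time reversal gives
$u(y)=\infty$. Lemma \ref{dich} applies.

{\it Parts} (ii) {\it and} (iii). Now $\xi$ and $\eta$ are independent, so that
$u(0)\geq Ku(0)=\P\{\eta\leq 0\}\E u(-\xi)$, where $\P\{\eta\leq 0\}>0$. Further,
for $y\geq 1$,
\begin{equation}\label{survive}
K^n(y,\R)\geq 1-\P\big\{\max_{k\leq n}\log\Pi_k>y/2\big\}-nV(y/2).
\end{equation}
In part (ii), split $\xi$ according to whether $|\xi|\leq y$ and centre both
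pieces. The inequalities of Kolmogorov and Markov bound the probability in
\eqref{survive} by
\[16ny^{-2}\E[\xi^2;|\xi|\leq y]+8ny^{-1}\E[|\xi|;|\xi|>y]\leq 32n\Psi(y).\]
In part (iii), Markov's inequality for $\sum_{k\leq n}(\xi_k^+\wedge y)$ bounds it
by $2nA(y)/y$. Summing over $n$ and using \eqref{soft} with $\eps=1/2$, we get
\[u(y)\geq\frac c{\Psi(y)+\oF(y/4)}\ \text{ in part (ii)},\qquad
u(y)\geq\frac{cy}{A(y)}\ \text{ in part (iii)}.\]
In each case in which recurrence is asserted this gives $\E u(-\xi)=\infty$, and
so $u(0)=\infty$.
\end{proof}

\begin{proof}[Proof of the transience assertions]
Here we take $\eta=\log Q$ in \eqref{Y}. Let $N_x(y):=\sum_n\P_x\{Y_n\leq y\}$. It
suffices to find $\eps$ and $y_1$ such that
\begin{equation}\label{goal}
N_x(y)<\infty\ \text{ for all }x,y,\qquad
\lim_{x\to\infty}\E N_x\big(y_1\vee(\xi^-/\eps)\big)=0.
\end{equation}
Indeed, the first property gives $Y_n\to\infty$ a.s. The expectation in
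\eqref{goal} bounds the mean number of $n$ with $\xi_n<-\eps Y_{n-1}$. So for
large $x$ there is no such $n$ with positive probability. On that event
$\log R_n\geq Y_n$ for all $n$ if $R_0=e^x$. Transience then follows from Lemma
\ref{dich}.

{\it Parts} (i) {\it and} (ii). Let $\liminf\oF/\Psi>a>1$ and $\theta\in(0,1]$. Put
$\kappa:=(1+\theta)(1+\eps)^2(1-\eps)^{-3}$. Then
\[\theta^{-1}(H^{-\theta}-1)\leq-t+\kappa b(t).\]
For $t\geq-\eps$ this follows by comparing second derivatives, and for $t<-\eps$
by monotonicity of the right-hand side. Consequently, for $L>2$,
\begin{align*}
\theta^{-1}\E_y\big[(Y_1/y)^{-\theta}-1\big]
&=\theta^{-1}\E[H^{-\theta}-1]-\E\int_H^\infty s^{-1-\theta}\1_{\{\eta>sy\}}\dd s\\
&\leq\kappa\Phi(y)-L^{-\theta}\int_{1+\eps}^L\P\{\eta>sy,\xi\leq\eps y\}\frac{\dd s}s.
\end{align*}
For large $y$ the last probability is at least $a\Psi(sy)$, uniformly in $s$. This
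is clear under independence, and in the other two cases it follows from
$\P\{\xi>\eps y\}=o(\Psi(y))$. The last integral is therefore at least
\[a\big(\Phi((1+\eps)y)-\Phi(Ly)\big)\geq a\big((1+\eps)^{-2}-L^{-1}\big)\Phi(y).\]
Choose $\eps$ small, $L$ large and then $\theta$ small. We obtain
$\E_yY_1^{-\theta}\leq y^{-\theta}$ for all $y$ beyond some $y_1$, so that
$(Y_n\vee y_1)^{-\theta}$ is a supermartingale. Thus, for $y\geq y_1$, the set
$(0,y]$ is reached from $x$ with probability at most $(y/x)^\theta$. Each visit to
this set is the last one with conditional probability at least
$\oF(2^{1/\theta}y)/2$. Hence
\[N_x(y)\leq 2\min\big(1,(y/x)^\theta\big)/\oF(2^{1/\theta}y),\quad y\geq y_1.\]
For large $y$ the denominator is at least $c\Psi(y)$ in part (i) and at least
$c\oF(y)$ in part (ii). Dominated convergence gives \eqref{goal}.

{\it Part} (iii). Suppose that $\E[\xi^-/A(\xi^-)]<\infty$. As $\E\xi^-=\infty$,
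the function $A$ is unbounded, and so it tends to infinity. Since $A(y)/y$ is
nonincreasing, $(\xi^-\wedge y)/A(y)\leq C\xi^-/A(\xi^-)$. Dominated convergence
yields $\E(\xi^-\wedge y)=o(A(y))$.

Take $\eps=1/2$ and $f(z):=y/(y+z)$. If $Y_0=z$ and $s:=y+z$, then
\[\frac{f(Y_1)}{f(z)}-1\leq\frac{2(\xi^-\wedge s)}s-\frac{(Y_1-z)^+\wedge s}{2s},
\qquad (Y_1-z)^+\wedge s\geq\max\big(\xi^+\wedge s,\ s\1_{\{\eta>2s\}}\big).\]
The mean of the last maximum is at least $(A(2s)-1)/4$. Hence there is $y_1$ such
that $\E_zf(Y_1)\leq f(z)(1-cA(s)/s)$ for all $y\geq y_1$ and $z>0$. Thus $f(Y_n)$
is a supermartingale which loses at least $cA(y)/y$ in mean at each visit to
$(0,y]$. It follows that
\[N_x(y)\leq\frac{Cy}{A(y)}\cdot\frac y{x+y},\quad y\geq y_1,\]
and \eqref{goal} holds again.
\end{proof}

\section{Application to branching random walks}\label{sec:brw}

\subsection{Definitions and main result}

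Consider a branching random walk in multiplicative notation. The ancestor has
weight $1$. Its children, whose number may be infinite, have positive weights
$(T_i)$ with $\E\sum_iT_i=1$. Every individual $v$ reproduces independently in the
same way, the weights of its children being multiplied by its own weight $T_v$.
The Biggins martingale is $W_n:=\sum_{|v|=n}T_v$. The Biggins martingale of a
branching L\'evy process, sampled at integer times, is of this form. Define the law
of $(M,Q)$ by
\begin{equation}\label{spine}
\E f(M,Q)=\E\sum_iT_if(T_i,W_1).
\end{equation}
Then $\oF(y)=\E[W_1;\log W_1>y]$, condition \eqref{cramer} reads
$\E\sum_iT_i^{1-\delta}<\infty$, and (K) is the so-called boundary case. Under (C)
or (K) the mean number of children is $\E M^{-1}>1$.

The limit of $W_n$ is nonzero precisely when the perpetuity generated by $(M,Q)$
converges \cite{AI09,Lyons}. We show that the second boundary, between recurrence
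and transience, governs the total weight
\[\Sigma:=\sum_{n\geq 0}W_n=\sum_vT_v.\]
Finiteness of $\Sigma$ is equivalent to positive recurrence of the random walk on
the family tree with conductances $T_v$, the model of Lyons and Pemantle \cite{LP}.

\begin{theorem}\label{biggins}
Assume that the pair \eqref{spine} satisfies \eqref{cramer} and either {\rm (C)}
or {\rm (K)}.
\begin{enumerate}
\item[(i)] If $I<\infty$, then $\Sigma<\infty$ a.s.
\item[(ii)] If $I=\infty$ and $\oF=O(\Psi)$, then $\Sigma=\infty$ a.s.\ on the
survival set.
\end{enumerate}
\end{theorem}

For instance, in the boundary case Theorems \ref{main} and \ref{threshold} now
show that $\Sigma<\infty$ a.s.\ if $\liminf y^2\E[W_1;\log W_1>y]>\sigma^2$, and
that $\Sigma=\infty$ a.s.\ on survival if the upper limit is less than $\sigma^2$.
Under the usual moment assumptions $W_n$ is of order $n^{-1/2}$ \cite{AS}, so the
first phase is not visible there.

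\subsection{Proof of Theorem \ref{biggins}}

\begin{proof}[Proof of part (i)]
If $Q$ were bounded, $\gamma$ would vanish eventually and $I$ would be infinite.
So Proposition \ref{key} applies with $\eta=\teta=\log Q$ and gives $u(x)<\infty$
for all $x$. Call $v$ good if, for each strict ancestor of $v$, the total weight
of the children of this ancestor is at most $e^x$. Iterating \eqref{spine} we
obtain
\[\E\sum_{v\text{ good}}T_v
=\sum_{n\geq 0}\P\{\Pi_{k-1}Q_k\leq e^x\text{ for all }k\leq n\}=u(x)<\infty.\]
All individuals are good on $\{\sup_nW_n\leq e^x\}$, an event of probability at
least $1-e^{-x}$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Suppose first that $\Sigma<\infty$ a.s. We shall deduce that $I<\infty$. We have
$\Sigma=1+\sum_iT_i\Sigma_i$ with independent copies $\Sigma_i$ of $\Sigma$, and
we size-bias this equation as is done for the martingale limit in \cite{Liu}.
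Extend \eqref{spine} by
\[\E f(M,Q,Q^*)=\E\sum_iT_if\Big(T_i,W_1,1+\sum_{j\neq i}T_j\Sigma_j\Big),\]
and put $\eta:=\max(\log Q,\log(Q^*/\mathcal{E}))$. The function
$w(y):=\E[\Sigma\exp(-e^{-y}\Sigma)]$ is positive, finite and nondecreasing. With
$\varphi(y):=\E\exp(-e^{-y}\Sigma)$ it satisfies
\[w(y)=\varphi(y)+\E\big[\exp(-e^{-y}Q^*)w(y-\xi)\big]\geq\varphi(y)+Kw(y).\]
Iteration gives $\varphi(0)G(x,[0,\infty))\leq w(x)$. By \eqref{low}, $u$ is finite
everywhere. To conclude from Proposition \ref{key}(i) with $\teta=\log Q$ that
$I<\infty$, it suffices to show that $(\log Q^*-\log^+Q)^+$ has an exponential
tail.

Proposition \ref{key}(ii), applied with $\teta=\eta$, gives $w(y+1)/w(y)\to 1$.
Hence, for $y\geq 0$,
\[\P\{\Sigma>e^y\}\leq\sum_{k\geq 0}e^{1-y-k}w(y+k+1)\leq Ce^{-y}w(y).\]
It follows that, for $y,s\geq 0$,
\begin{equation}\label{couple}
\P\{\log Q^*>y,\log Q\leq y-s\}\leq\E\big[W_1;\Sigma>e^y,W_1\leq e^{y-s}\big]
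\leq Ce^{-s}w(y).
\end{equation}
Take $s=y/2$. Since $w(y)=e^{o(y)}$ and $\oF=O(\Psi)$, the tails of $\log Q^*$ and
of $\eta$ are $O(\Psi)$. By Lemma \ref{asym}, the function $\gamma$ associated with
$\eta$ is $O(1/y)$, so the corresponding $h$ grows at most polynomially.
Proposition \ref{key}(ii) now gives $w(y)\leq C(1+y)^d$ for some $d>0$ and all
$y\geq 0$. Put $a:=1/(d+2)$ and sum \eqref{couple} over the integers
$y\in[0,e^{as}]$:
\[\P\{\log Q^*-\log^+Q>s+1\}\leq\P\{\log Q^*>e^{as}\}+Ce^{-s}e^{(d+1)as}
\leq Ce^{-as}.\]
This is the required bound.

Thus $I=\infty$ implies $q:=\P\{\Sigma<\infty\}<1$. If $\Sigma$ is finite, then so
is every $\Sigma_i$. Hence $q\leq\E q^N$, where $N$ is the number of children. By
convexity, $q$ does not exceed the extinction probability. Since $\Sigma<\infty$
a.s.\ on the extinction set, $\Sigma=\infty$ a.s.\ on its complement.
\end{proof}

\begin{thebibliography}{99}

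\small

\bibitem{AS} E. A\"{\i}d\'ekon and Z. Shi, \textit{The Seneta--Heyde scaling for
the branching random walk}. Ann. Probab. \textbf{42} (2014), 959--993.

\bibitem{ABI} G. Alsmeyer, D. Buraczewski and A. Iksanov, \textit{Null recurrence
and transience of random difference equations in the contractive case}. J. Appl.
Probab. \textbf{54} (2017), 1089--1110.

\bibitem{AI09} G. Alsmeyer and A. Iksanov, \textit{A log-type moment result for
perpetuities and its application to martingales in supercritical branching random
walks}. Electron. J. Probab. \textbf{14} (2009), 289--313.

\bibitem{AI23} G. Alsmeyer and A. Iksanov, \textit{Recurrence and transience of
random difference equations in the critical case}. Ann. Inst. H. Poincar\'e
Probab. Statist. \textbf{59} (2023); preprint arXiv:2105.04994.

\bibitem{AIR} G. Alsmeyer, A. Iksanov and U. R\"osler, \textit{On distributional
properties of perpetuities}. J. Theoret. Probab. \textbf{22} (2009), 666--682.

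\bibitem{BBE} M. Babillot, P. Bougerol and L. Elie, \textit{The random difference
equation $X_n=A_nX_{n-1}+B_n$ in the critical case}. Ann. Probab. \textbf{25}
(1997), 478--493.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \textit{Regular
variation}. Cambridge University Press, 1987.

\bibitem{BB} S. Brofferio and D. Buraczewski, \textit{On unbounded invariant
measures of stochastic dynamical systems}. Ann. Probab. \textbf{43} (2015),
1456--1492.

\bibitem{Bur} D. Buraczewski, \textit{On invariant measures of stochastic
recursions in a critical case}. Ann. Appl. Probab. \textbf{17} (2007), 1245--1272.

\bibitem{DKW} D. Denisov, D. Korshunov and V. Wachtel, \textit{Markov chains on
$\mathbb{Z}^+$: analysis of stationary measure via harmonic functions approach}.
Queueing Syst. \textbf{91} (2019), 265--295.

\bibitem{Erickson} K.~B. Erickson, \textit{The strong law of large numbers when the
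mean is undefined}. Trans. Amer. Math. Soc. \textbf{185} (1973), 371--381.

\bibitem{EM} K.~B. Erickson and R.~A. Maller, \textit{Generalised
Ornstein--Uhlenbeck processes and the convergence of L\'evy integrals}.
S\'eminaire de Probabilit\'es XXXVIII, Lect. Notes Math. \textbf{1857} (2005),
70--94.

\bibitem{GM} C.~M. Goldie and R.~A. Maller, \textit{Stability of perpetuities}.
Ann. Probab. \textbf{28} (2000), 1195--1218.

\bibitem{GMX} I. Grama, S. Mentemeier and H. Xiao, \textit{On the tails of the
invariant measure for multidimensional affine stochastic recursions in the critical
case}. Preprint (2026), arXiv:2609.25944.

\bibitem{IM} A. Iksanov and B. Mallein, \textit{A result on power moments of
L\'evy-type perpetuities and its application to the $L_p$-convergence of Biggins'
martingales in branching L\'evy processes}. arXiv:1811.08721 (2018).

\bibitem{Kellerer} H.~G. Kellerer, \textit{Ergodic behaviour of affine recursions
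I--III}. Preprints, Universit\"at M\"unchen, 1992.

\bibitem{Lamperti} J. Lamperti, \textit{Criteria for the recurrence or transience
of stochastic process. I}. J. Math. Anal. Appl. \textbf{1} (1960), 314--330.

\bibitem{Liu} Q. Liu, \textit{On generalized multiplicative cascades}. Stoch. Proc.
Appl. \textbf{86} (2000), 263--286.

\bibitem{Lyons} R. Lyons, \textit{A simple path to Biggins' martingale convergence
for branching random walk}. Classical and modern branching processes, IMA Vol.
Math. Appl. \textbf{84}, 217--221, Springer, 1997.

\bibitem{LP} R. Lyons and R. Pemantle, \textit{Random walk in a random environment
and first-passage percolation on trees}. Ann. Probab. \textbf{20} (1992), 125--136.

\bibitem{Sato} K. Sato, \textit{L\'evy processes and infinitely divisible
distributions}. Cambridge University Press, 1999.

\bibitem{Shiga} T. Shiga, \textit{A recurrence criterion for Markov processes of
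Ornstein--Uhlenbeck type}. Probab. Theory Related Fields \textbf{85} (1990),
425--447.

\bibitem{Zerner} M.~P.~W. Zerner, \textit{Recurrence and transience of contractive
autoregressive processes and related Markov chains}. Electron. J. Probab.
\textbf{23} (2018), paper no. 27.

\end{thebibliography}
\end{document}
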